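\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Murmurations with a growing sieve]{Murmurations for elliptic curves with a growing sieve and a sharp cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin and Sutherland conjectured an explicit murmuration density for the prime coefficients of elliptic curves of naive height at most $X$. They proved a variant in which the primes are replaced by the integers with no prime factor up to a bound $P$, held fixed as $X\to\infty$, and the sharp cutoff is replaced by a smooth weight. We relax both changes. First, $P$ may be as large as $X^{\kappa\log\log\log X/\log\log X}$. This holds unconditionally if one omits the curves, of density zero, whose own contribution exceeds a fixed power of $\log X$. Under GRH no curve need be omitted. Second, for $P\le\kappa\log X$ we restore the sharp cutoff, unconditionally and for the whole family, for all endpoints outside a set of Hausdorff dimension less than one. Under GRH this holds in the full range of $P$, outside a set of dimension zero. The conjecture itself remains open.
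\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. An elliptic curve $E/\mathbb Q$ has $L$-function $L(E,s)=\sum a_n(E)n^{-s}$, conductor $N(E)$ and root number $\epsilon(E)$. It has exactly one model $y^2=x^3+Ax+B$ in which $(A,B)\in\Z^2$ is \emph{minimal}, meaning that no prime has both $p^4\mid A$ and $p^6\mid B$. Its naive height is $\max(4|A|^3,27B^2)$. We write $\E_X$ for the average over the curves of height at most $X$. By GRH we mean the Riemann hypothesis for the functions $L(E,s)$.

Sawin and Sutherland \cite{SS} introduced the continuous function
\[
\cM(y)=2\pi\sqrt y\sum_{q\text{ squarefree}}\ \sum_{m\ge1}\frac{\mu((m,q))}{qm\,\phi\bigl(\frac q{(m,q)}\bigr)}J_1\Bigl(\frac{4\pi\sqrt y\,m}q\Bigr)\prod_{p\mid q}\hat\ell_{p,2v_p(m)}\prod_{p\mid m,\ p\nmid q}\ell_{p,2v_p(m)},
\]
whose local factors are recalled in \S\ref{ss-local}, and proposed it as the murmuration density of this family.

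\begin{conjecture}[{\cite[Conjecture 1]{SS}}]\label{conj}
For $0<C_1<C_2$,
\[
\lim_{X\to\infty}\E_X\Bigl[\frac{\log(N(E)\frac{C_1+C_2}2)}{N(E)}\sum_{C_1N(E)<p\le C_2N(E)}\epsilon(E)a_p(E)\Bigr]=\int_{C_1}^{C_2}\cM(y)\,dy.
\]
\end{conjecture}

For an integer $P\ge2$ and a function $W$ of compact support in $(0,\infty)$, put
\[
S_E(W,P)=\frac{\Pi_P}{N(E)}\sum_{\substack{n\ge1\\ p\nmid n\text{ for }p\le P}}W\Bigl(\frac n{N(E)}\Bigr)\epsilon(E)a_n(E),\qquad \Pi_P=\prod_{p\le P}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
Let $\cM_P$ be defined like $\cM$, but with $q$ restricted to $P$-smooth numbers. The main theorem of \cite{SS} (Theorem 2 there, with its proof and Lemma 15) says that for smooth $W$ and fixed $P$
\begin{equation}\label{SS}
\lim_{X\to\infty}\E_X[S_E(W,P)]=\int_0^\infty W(y)\cM_P(y)\,dy,
\end{equation}
and that $\cM_P\to\cM$ locally uniformly as $P\to\infty$. Our main result lets $P$ grow almost like a power of $X$.

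\begin{theorem}\label{main}
There are absolute constants $\kappa,C>0$ with the following property. Let $W$ be smooth with compact support in $(0,\infty)$, and let $P=P(X)\to\infty$ subject to
\begin{equation}\label{range}
2\le P\le X^{\kappa\log\log\log X/\log\log X}.
\end{equation}
Then $|S_E(W,P)|\le(\log X)^C$ for all but a proportion $O(1/\log X)$ of the curves of height at most $X$, and
\[
\lim_{X\to\infty}\E_X\bigl[S_E(W,P)\,1_{|S_E(W,P)|\le(\log X)^C}\bigr]=\int_0^\infty W(y)\cM(y)\,dy.
\]
The indicator function may be removed if $P\le(\log X)^{1+\kappa}$. Under GRH it may be removed in the whole range \eqref{range}.
\end{theorem}

At the top of this range, the integers in the sum have $O(\log\log X/\log\log\log X)$ prime factors, each larger than $X^{1/\log\log X}$. Our second result concerns the sharp cutoff, a question raised in \cite{SS}.

\begin{theorem}\label{sharp}
There is a set $\mathcal N\subset(0,\infty)$ of Hausdorff dimension less than $1$, and so of measure zero, such that for $0<C_1<C_2$ outside $\mathcal N$
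\[
\E_X\bigl[S_E(1_{(C_1,C_2]},P)\bigr]=\int_{C_1}^{C_2}\cM_P(y)\,dy+O_{C_1,C_2}\Bigl(\frac1{\log X}\Bigr)
\]
uniformly for $2\le P\le\kappa\log X$. Under GRH this holds uniformly in the range \eqref{range}, with $\mathcal N$ of Hausdorff dimension $0$.
\end{theorem}

These results fall short of Conjecture \ref{conj}. To reach the primes one would need $P$ near $X^{1/2}$. We estimate part of the sum in absolute value, which costs a power of $\log X$, and \eqref{range} is the range in which we can afford this. We also cannot show that $\mathcal N$ is empty, even under GRH.

\subsection{History and prior work}

Murmurations were discovered by He, Lee, Oliver and Pozdnyakov \cite{HLOP}, and Zubrilina \cite{Zub} proved a density formula for modular forms. For elliptic curves, Cowan \cite{Cowan} derived a formula from the ratios conjecture and further hypotheses. The closest unconditional result after \cite{SS} is that of Kumar \cite{Kumar}. He treats the sum over all $n$, with no sieve, against smooth weights of width down to $X^{-3/10+\varepsilon}$. His theorem holds at every point, so Theorem \ref{sharp} does not contain it. A sharp cutoff, however, requires all widths down to $X^{-1/2-\varepsilon}$.

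We borrow several ideas. Poisson summation in $A$ and $B$ followed by additive reciprocity is due to Young \cite{Young1}, and was developed by Baier and Zhao \cite{BZ}. In \cite{Young2}, Young computed mean squares of sums of length $X^{5/18-\varepsilon}$ in this family. Replacing an Euler product by a short Dirichlet polynomial outside a small exceptional set is the method of Harper \cite{Harper} and of Radziwi\l\l\ and Soundararajan \cite{RS}. Related questions for $\zeta(s)$, with long Euler products, are studied by Wahl \cite{Wahl} and Heap \cite{Heap}. Under GRH we use Soundararajan's method for moments \cite{Sound} and Selberg's device of counting zeros by short sums over primes.

\subsection{Definitions of the local factors}\label{ss-local}

Let $\E_p$ be the average over minimal pairs $(A,B)\in\Z_p^2$, for Haar measure scaled to have mass one. Then $\ell_{p,j}=\E_p[a_{p^j}(E)]$. For even $j$, the number $\hat\ell_{p,j}$ is the average of the function equal to $a_{p^j}(E)$ for good reduction, to $-p\cdot1_{j>0}$ for multiplicative reduction, and to $-\frac{p^2}{p-1}1_{j=2}$ for additive reduction. Apart from \eqref{SS}, we need only that $\ell_{p,1}=\ell_{p,2}=0$ for $p\ge5$ \cite[Lemma 3]{SS}.

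\subsection{Strategy of the proof}

Sieving out the primes up to $P$ multiplies $L(E,s)$ by a finite Euler product. Its terms up to a small power of $X$ are handled by the functional equation, as in \cite{SS}, and give the main term. For most curves the remaining terms are very small in a region that depends on the curve, and we move the contour of integration into that region.

The saving is much less than a power of $X$, so we must know that $L(E,1+it)$ is usually at most a power of $\log X$. This involves sums of length $X^{1/2}$. We work with $1/L(E,s)$, whose coefficients are character sums with no M\"obius factor. Their mean square leads to the phase $h^3/mn$, which is homogeneous of degree one. Poisson summation in all three variables therefore confines the dual sum to the neighbourhood of a cubic cone, where a divisor bound suffices. Common factors of $m$ and $n$ are dealt with by a positivity argument.

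For Theorem \ref{sharp} we write the cutoff as a sum of smooth weights, and bound the narrow ones in mean square over their position.

\subsection{Additional results}

Theorem \ref{main} follows from a quantitative statement. Put
\[
\cL=\log X,\qquad u=\frac{\log X}{\log P},\qquad \delta=\max(u^{-u},X^{-1}).
\]

\begin{proposition}\label{quant}
There are absolute constants $c,C>0$ such that the following holds. Let $W$ be smooth with compact support in $(0,\infty)$, let $2\le P\le X^c$ and $U\ge1$, and write $S_E=S_E(W,P)$. Then
\begin{gather*}
\E_X[1_{|S_E|>U}]\ll_W\cL^C(U^{-2}+\delta^c),\\
\E_X[S_E1_{|S_E|\le U}]=\int W\cM_P+O_W\bigl(\cL^C(U^{-1}+U\delta^c)\bigr).
\end{gather*}
Under GRH, $\E_X[S_E]=\int W\cM_P+O_W(\cL^C\delta^c)$.
\end{proposition}

In particular, for $P\le X^{1/\log\log X}$ every sufficiently large $C$ gives the same limit in Theorem \ref{main}. The bound for $L$-functions that we need is the following.

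\begin{proposition}\label{typical}
There are an absolute constant $C$ and numbers $Z_E'\ge1$, depending on $X$, such that $\E_X[Z'_E]\ll\cL^C$ and $|L(E,1+z)|\ll(Z_E'|z+2|)^C$ for $\Re z\ge0$.
\end{proposition}

\section{Proofs}

We first assume Proposition \ref{typical} and prove Proposition \ref{quant} and Theorem \ref{main}. Then we prove Theorem \ref{sharp}, and finally Proposition \ref{typical}.

From now on $c$ and $C$ are positive absolute constants that may change from line to line, $X$ and $u$ are sufficiently large, and $\|F\|_k=\E_X[|F|^k]^{1/k}$. There are $\asymp X^{5/6}$ curves of height at most $X$, and each has $N=N(E)\le32X$. Put
\[
Y=X^{1/1000},\qquad \sigma=\tfrac1{10}\min(1,\log u/\log P).
\]
Then $Y^{-\sigma}=\delta^{1/10000}$, $P^{2\sigma}\le u^{1/5}$ and $\log(1/\delta)=u\min(\log u,\log P)$. We write $F\preccurlyeq G$ for $F\ll\cL^C\exp(Cu^{1/5})G$. Thus $F\preccurlyeq\delta^c$ implies $F\ll\cL^C\delta^{c/2}$.

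Define $\lambda_E$, $\mu_E$ and $\Lambda_E$ by
\[
L_E(z)=L(E,1+z)=\sum_n\frac{\lambda_E(n)}{n^{1/2+z}},\quad \frac1{L_E(z)}=\sum_n\frac{\mu_E(n)}{n^{1/2+z}},\quad -\frac{L_E'}{L_E}(z)=\sum_n\frac{\Lambda_E(n)}{n^{1/2+z}}.
\]
We have $|\lambda_E|,|\mu_E|\le\tau$, the divisor function, and $|\Lambda_E|\le2\Lambda$. Let $M_P(z)$ be the part of $1/L_E(z)$ supported on $P$-smooth numbers, and let $M^\flat(z)$ consist of its terms with $n\le Y$. As $\mu_E$ is supported on cubefree numbers, $M_P$ has length at most $e^{3P}$.

A \emph{$T$-window}, for $T\ge1$, is a smooth function $W$ supported in a fixed compact subset of $(0,\infty)$ with $\int|W^{(j)}|\ll_jT^{j-1}$ for all $j\ge0$. A fixed smooth weight is a $1$-window. The transform $\widetilde W(z)=\int W(y)y^z\,dy$ of a $T$-window is $O_j(T^{-1}(1+|z|/T)^{-j})$ in vertical strips. The functional equation reads
\[
\epsilon(E)N^zL_E(z)=\gamma(z)L_E(-z),\qquad \gamma(z)=(2\pi)^{2z}\Gamma(1-z)/\Gamma(1+z).
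\]
Mellin inversion and a shift to $\Re z=-1$ give
\begin{equation}\label{mellin}
\begin{aligned}
S_E(W,P)&=\frac{\epsilon(E)\Pi_P}{2\pi i}\int_{(1)}\widetilde W(z)N^zL_E(z)M_P(z)\,dz\\
&=\Pi_P\sum_{m\ P\text{-smooth}}\ \sum_{k\ge1}\frac{\mu_E(m)\lambda_E(k)}{\sqrt{mk}}W^*\Bigl(\frac km\Bigr),
\end{aligned}
\end{equation}
where
\begin{equation}\label{Wstar}
W^*(x)=\frac1{2\pi i}\int_{(0)}\widetilde W(z)\gamma(z)x^z\,dz\ll_j(1+x/T^2)^{-j}.
\end{equation}
Let $S_E^\flat$ be \eqref{mellin} with $M^\flat$ in place of $M_P$, that is, with $m\le Y$.

\begin{lemma}\label{averages}
Let $\psi=\alpha_1(n_1)\cdots\alpha_j(n_j)$, where $j\le4$ and each $\alpha_i$ is $\lambda_E$ or $\mu_E$, and let $n=n_1\cdots n_j$. Then $\E_X[\psi]=\E_\infty[\psi]+O(n^{11}X^{-1/3})$, where $\E_\infty$ is the product of the local averages $\E_p$. Moreover, summing over $n_1,\dots,n_j$,
\[
\sum_{n\ X\text{-smooth}}\frac{|\E_\infty[\psi]|}{n^{1/2}}\ll\cL^C,\qquad \sum_{n\ P\text{-smooth}}\frac{|\E_\infty[\psi]|}{n^{1/2-\sigma}}\preccurlyeq1,
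\]
and
\[
\sum_{m\ P\text{-smooth}}\ \sum_{k\ge1}\frac{|\E_\infty[\mu_E(m)\lambda_E(k)]|}{m^{1/2-\sigma}k^{1/2}}\preccurlyeq1.
\]
\end{lemma}

\begin{proof}
The Euler factor at $p\ge5$ depends only on the minimal pair modulo $p$. Those at $2$ and $3$ depend only on the pair modulo a fixed power of $6$; see \cite[\S2]{Kumar}. So $\psi$, which is $O(n)$, is a function of $A\bmod q^4$ and $B\bmod q^6$ for some $q\ll n$. M\"obius inversion counts the curves in each of these $q^{10}$ classes with error $O(X^{1/2})$, as in \cite[Lemma 13]{SS}. This gives the first claim.

The three sums are Euler products. Since $\ell_{p,1}=\ell_{p,2}=0$, the factor at $p\ge5$ is $1+O(1/p)$ in the first sum. In the other two it is $1+O(p^{2\sigma-1})$ for $p\le P$ and $1+O(p^{-3/2})$ for $p>P$. By convexity $p^{2\sigma}\le1+P^{2\sigma}\log p/\log P$ for $p\le P$, so $\sum_{p\le P}p^{2\sigma-1}\ll\log\cL+u^{1/5}$.
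\end{proof}

\begin{lemma}\label{mainterm}
If $W$ is a $T$-window with $T\le Y$, then
\[
\E_X[S_E^\flat]=\int W\cM_P+O(\cL^C\delta^c),\qquad \|S^\flat_E\|_2\ll\cL^C.
\]
\end{lemma}

\begin{proof}
By \eqref{Wstar} the terms with $k>Y^4$ are negligible. In both moments, Lemma \ref{averages} then lets us replace $\E_X$ by $\E_\infty$ with total error $O(X^{-1/6})$, and its first sum bounds the second moment. By its third sum, dropping the condition $m\le Y$ from the first moment costs $\preccurlyeq Y^{-\sigma}$. What remains is
\[
\Pi_P\sum_{m\ P\text{-smooth}}\sum_k\frac{\E_\infty[\mu_E(m)\lambda_E(k)]}{\sqrt{mk}}W^*(k/m).
\]
By dominated convergence this is $\lim_{X'\to\infty}\E_{X'}[S_E(W,P)]$, which equals $\int W\cM_P$ by \eqref{SS}.
\end{proof}

The next lemma controls the long product $M_P$ by short polynomials.

\begin{lemma}\label{tail}
Fix $t_0\in\mathbb R$ and write $\langle z\rangle=|z-it_0+2|$. There are numbers $Z_E\ge1$ with $\E_X[Z_E^2]\preccurlyeq1$, uniformly in $t_0$, with the following property. If $\Re z\ge0$ and
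\[
\rho(z):=Z_E^3\langle z\rangle^3Y^{-\Re z-\sigma}\le\tfrac1{10},
\]
then $M_P(z)-M^\flat(z)\ll Z_E\langle z\rangle\rho(z)$.
\end{lemma}

\begin{proof}
Let $L^\flat$ and $\Theta^\flat$ consist of the terms with $n\le Y$ in $1/M_P$ and in $\Theta=M_P'/M_P$. Let $Z_E\ge1$ be least such that $M^\flat$, $(M^\flat)'$, $L^\flat$ and $\Theta^\flat$ are all bounded by $Z_E\langle z\rangle$ on the line $\Re z=-\sigma$. By Lemma \ref{averages}, these polynomials and their derivatives have mean square $\preccurlyeq1$ at each point of the line; the higher prime powers in $\Theta^\flat$ are estimated trivially. The inequality
\begin{equation}\label{sobolev}
\sup_{\mathbb R}|F|^2\le\int_{\mathbb R}(|F|^2+|F'|^2)
\end{equation}
gives $\E_X[Z_E^2]\preccurlyeq1$. By the maximum principle the four bounds hold for $\Re z\ge-\sigma$.

The polynomials $D=M^\flat L^\flat-1$ and $G=(M^\flat)'L^\flat-\Theta^\flat$ are supported on $n>Y$. Applying the maximum principle after multiplying by $Y^z(z-it_0+2)^{-2}$, we get
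\[
|D(z)|,|G(z)|\le2Z_E^2\langle z\rangle^2Y^{-\Re z-\sigma}.
\]
Let $z$ be as in the statement. For $x\ge0$ we have $\rho(z+x)\le e^{-x}\rho(z)$. So on the ray $z+[0,\infty)$ we have $|D|\le1/5$, hence $M^\flat\ne0$, and
\[
\frac{(M^\flat)'}{M^\flat}-\Theta^\flat=\frac{G-D\Theta^\flat}{1+D}\ll\rho.
\]
At a point $z'$ of this ray we also have $\Theta-\Theta^\flat\ll PY^{-1/2-\Re z'}\ll\rho$, since $P\le Y^{1/3}$. Integrating along the ray gives $\log(M^\flat/M_P)(z)\ll\rho(z)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the unconditional part of Proposition \ref{quant}]
Take $t_0=0$. In the integral for $S_E-S_E^\flat$, move the contour to the curve $z=x(t)+it$, where
\[
Y^{x(t)}=\min\bigl(Y,\,10Z_E^3(3+|t|)^3\bigr).
\]
Where $x(t)<1$ we have $\rho(z)\le Y^{-\sigma}/10$, and Lemma \ref{tail} applies. Where $x(t)=1$ we have $M_P-M^\flat\ll Y^{-1/3}$ trivially. Everywhere $|N^z|\le32Y^{1000x(t)}\ll(Z_E(3+|t|))^{3000}$. Proposition \ref{typical} and the decay of $\widetilde W$ now give
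\[
S_E-S_E^\flat\ll\cL\,(Z_EZ_E')^CY^{-\sigma}.
\]
Let $\mathcal B$ be the set of curves for which $Z_E$ or $Z_E'$ exceeds a suitably small power of $1/\delta$. By Markov's inequality it has density $O(\cL^C\delta^c)$, and $S_E=S_E^\flat+O(\cL\delta^c)$ outside it. Lemma \ref{mainterm} and the Cauchy--Schwarz inequality give
\[
\E_X[S_E1_{E\notin\mathcal B}]=\int W\cM_P+O(\cL^C\delta^c),\qquad \E_X[|S_E|^21_{E\notin\mathcal B}]\ll\cL^C.
\]
So the curves outside $\mathcal B$ with $|S_E|>U$ have density $O(\cL^CU^{-2})$ and contribute $O(\cL^CU^{-1})$. The curves in $\mathcal B$ with $|S_E|\le U$ contribute $O(U\cL^C\delta^c)$.
\end{proof}

For the rest of the paper we need some exponential sums. For any $(A,B)\in\Z^2$, write $F(x)=x^3+Ax+B$. For $(q,6)=1$ put
\[
\nu(q)=\frac{\overline{\varepsilon_q}}q\sum_{\substack{k\bmod q\\(k,q)=1}}\leg kq\sum_{x\bmod q}e\Bigl(\frac{kF(x)}q\Bigr),\qquad
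\nu_1(q)=\frac1q\sum_{\substack{k\bmod q\\(k,q)=1}}\ \sum_{x\bmod q}e\Bigl(\frac{kF(x)}q\Bigr),
\]
where $e(x)=e^{2\pi ix}$, and $\varepsilon_q$ is $1$ or $i$ according as $q\equiv1$ or $3\bmod4$. Both functions are real and multiplicative. We have $\nu(p)=p^{-1/2}\sum_x\leg{F(x)}p$. This is at most $2$ in absolute value, and it equals $\mu_E(p)=-\lambda_E(p)$ when $(A,B)$ is the minimal pair of $E$. The substitution $h=kx$ gives
\begin{equation}\label{fourier}
\sum_{x\bmod q}e\Bigl(\frac{kF(x)}q\Bigr)=\sum_{h\bmod q}e\Bigl(\frac{h^3\bar k^2+hA+kB}q\Bigr).
\end{equation}

Fix an even Schwartz function $w\ge0$, with $w\ge1$ on $[-1,1]$ and with Fourier transform supported in $(-1,1)$. Put
\[
\mathbb A[G]=X^{-5/6}\sum_{A,B\in\Z}w(A/X^{1/3})w(B/X^{1/2})G(A,B).
\]
If $G\ge0$ on $\Z^2$, then $\E_X[G]\ll\mathbb A[G]$. If $G$ has period at most $X^{1/3}$, then $\mathbb A[G]$ is exactly $\hat w(0)^2$ times its mean. The $\nu(p)$ are independent, bounded and of mean zero, so Khintchine's inequality gives, for positive integers $k$,
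\begin{equation}\label{khintchine}
\Bigl\|\sum_{p\le x}c_p\lambda_E(p)\Bigr\|_{2k}\ll\Bigl(k\sum_{p\le x}|c_p|^2\Bigr)^{1/2}\qquad\text{if }x^{2k}\le X^{1/3}.
\end{equation}

\begin{lemma}\label{grh}
Assume GRH. There is an absolute constant $K\ge2$ such that, for $P\ge e^K$ and $z=K/\log P+it$ with $|t|\le X^2$,
\[
\|L_E(z)M_P(z)\|_2\ll e^u,\qquad \|L_E(z)\|_4\ll\cL^C.
\]
For $|t|>X^2$ both norms are $O(|t|)$.
\end{lemma}

\begin{proof}
Let $i\gamma$ run over the nontrivial zeros of $L_E$. Let $\varphi$ be continuous and compactly supported, with $\check\varphi(r)=\int\varphi(v)e^{irv}dv\ll_\varphi(1+|r|)^{-2}$. The explicit formula \cite[Theorem 5.12]{IK} gives
\begin{multline}\label{explicit}
\sum_\gamma\check\varphi(\gamma-t)+\sum_n\frac{\Lambda_E(n)}{\sqrt n}\bigl(\varphi(\log n)n^{-it}+\varphi(-\log n)n^{it}\bigr)\\
\ll\int|\check\varphi(r-t)|\log(X+|r|)\,dr.
\end{multline}
Put $\mathcal Z_\Delta=\sum_\gamma(1+\Delta|\gamma-t|)^{-2}$. We claim that
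\begin{equation}\label{zeros}
\|\mathcal Z_\Delta\|_k\ll\cL/\Delta+k\qquad(\Delta\ge1/X,\ k\ge1).
\end{equation}
For $k\ge\cL$ this follows from the usual count of zeros in unit intervals. For smaller $k$ we may assume $\Delta\le\cL/(12k)$, because $\mathcal Z_\Delta$ decreases with $\Delta$. Take $\varphi(v)=\Delta^{-1}\max(0,1-|v|/\Delta)^2$, for which $\check\varphi(r)\asymp(1+\Delta|r|)^{-2}$. The sum over $n$ has $k$-norm $O(\sqrt k)$ by \eqref{khintchine}, and \eqref{zeros} follows.

Under GRH,
\[
\log|L_E(z)M_P(z)|=\Re\sum_{p>P}\lambda_E(p)p^{-1/2-z}+O(1).
\]
Use a smooth partition of unity to write the series as $e^{-K/2}\sum_{j\in\Z}\xi_j$, where $\xi_j$ involves the primes with $\log(p/P)\in[\Delta_j/2,2\Delta_j]$ and $\Delta_j=2^{-j}\log P$. It vanishes unless $\Delta_j\gg1/P$. The implied constants in the following estimates for $\xi_j$ do not depend on $K$.

Apply \eqref{explicit} with $\varphi(v)$ equal to $e^{K/2-Kv/\log P}/v$ times the $j$th cutoff. For $j\ge0$ we have $\check\varphi(r)\ll2^{-j}(1+\Delta_j|r|)^{-2}$, and for $j<0$ we have $\check\varphi(r)\ll\exp(-2^{|j|-1})(1+\Delta_0|r|)^{-2}$. Estimating higher prime powers trivially and using \eqref{zeros}, we find
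\[
\|\xi_j\|_k\ll u+2^{-j}k\quad(j\ge0),\qquad \sum_{j<0}\|\xi_j\|_k\ll u+k.
\]
For $j\ge0$, the primes in $\xi_j$ are at most $P^3$. The sum of their reciprocals is $O(2^{-j})$ if $\Delta_j\ge1$ and $O(\min(\Delta_j,1/\log P))$ otherwise, so it is always $O(2^{-j/2})$. Hence $\|\xi_j\|_{k_0}\ll2^{-j/4}u$ for $k_0=2\lfloor u/20\rfloor$, by \eqref{khintchine}. For $k\ge u$, H\"older's inequality between the exponents $k_0$ and $2k$ gives
\[
\|\xi_j\|_k\ll(u+2^{-j}k)2^{-cju/k}.
\]
Summing over $j$, we get $\|\sum_j|\xi_j|\|_k\ll\max(k,u)$ for all $k\ge1$. So for $K$ large
\[
\E_X[|L_E(z)M_P(z)|^2]\ll\sum_{k\ge0}\frac{(Ce^{-K/2}\max(k,u))^k}{k!}\ll e^u.
\]

For the second bound we follow \cite{Sound}. By \cite[Theorem 2.1]{Chandee}, for $e^2\le x\le X$ and $|t|\le2X^2$,
\[
\log|L_E(it)|\le\Bigl|\sum_{p\le x}c_p\lambda_E(p)\Bigr|+O\Bigl(\frac{\cL}{\log x}+\log\cL\Bigr),
\]
where the $c_p$ do not depend on $E$ and $|c_p|\le p^{-1/2}$. Take $x=X^{C/V}$ with $C$ large. By \eqref{khintchine} with $k\asymp V$, the curves with $|L_E(it)|>e^V$ have density at most $e^{-5V}$ once $V$ exceeds a large multiple of $\log\cL$. (If $x<e^2$ there are no such curves, by the convexity bound.) Thus $\|L_E(it)\|_4\ll\cL^C$. The three lines theorem, applied to the $L^4$-valued function $e^{(z-it)^2}L_E(z)$, extends this to $0\le\Re z\le1$.

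For $|t|>X^2$, use the first bound with $|t|$ in place of $X$, and the convexity bound for $L_E$.
\end{proof}

\begin{proof}[Proof of the conditional part of Proposition \ref{quant}]
We prove it for every $T$-window with $T\le Y$. If $P\le\cL/3000$ then $S_E=S_E^\flat$, and Lemma \ref{mainterm} applies. Otherwise integrate over $\Re z=K/\log P$, where $|N^z|\ll e^{Ku}$. The range $|t|>X^2$ is negligible. For each remaining $t$, apply Lemma \ref{tail} with $t_0=t$. If $Z_E\le Y^{\sigma/8}$ then $M_P(z)-M^\flat(z)\ll Y^{-\sigma/2}$, and the other curves have density $\preccurlyeq Y^{-\sigma/4}$. Hence
\[
\|L_E(M_P-M^\flat)\|_1\preccurlyeq Y^{-\sigma/2}\|L_E\|_1+Y^{-\sigma/8}\bigl(\|L_EM_P\|_2+\|L_E\|_4\|M^\flat\|_4\bigr)\preccurlyeq e^uY^{-\sigma/8},
\]
by Lemmas \ref{averages} and \ref{grh}. So $\|S_E-S_E^\flat\|_1\preccurlyeq e^{(K+1)u}Y^{-\sigma/8}$. As $u$ and $P$ are both large, this is $O(\cL^C\delta^c)$. Lemma \ref{mainterm} completes the proof.
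\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c,C$ be as in Proposition \ref{quant}. In the range \eqref{range} we have $\delta\le\cL^{-1/(2\kappa)}$, so $\delta^c\le\cL^{-2C-2}$ if $\kappa$ is small. Taking $U=\cL^{C+1}$ and using $\cM_P\to\cM$ gives every assertion except the one for $P\le\cL^{1+\kappa}$.

In that case $\delta\le X^{-1/2}$. The contribution of a given $m$ to \eqref{mellin} vanishes unless $m\ll X$, by the support of $W$, and it is $X^{o(1)}$ by \eqref{Wstar}. There are at most $X^{\kappa/(1+\kappa)+o(1)}$ such $P$-smooth $m$. So $|S_E|\le X^\kappa$ for every curve, and we take $U=X^\kappa$ with $\kappa<c/2$.
\end{proof}

For the sharp cutoff we need cancellation in averages of $\nu(q)$ for $q$ slightly beyond $X$. The argument follows \cite{Young1}.

\begin{lemma}\label{long}
Let $R=X^\eta$ with $\eta>0$ small and fixed. Let $w_1,w_2$ be smooth and supported in $[-2,2]$, with $j$th derivatives $O_j(R^j)$. For $r\le R^{12}$, $2\le Q\le XR^3$ and any $A_0,B_0$,
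\[
\sum_{\substack{Q\le q<2Q\\(q,6r)=1}}\Bigl|X^{-5/6}\sum_{\substack{A\equiv A_0\ (r)\\ B\equiv B_0\ (r)}}w_1\Bigl(\frac A{X^{1/3}}\Bigr)w_2\Bigl(\frac B{X^{1/2}}\Bigr)\nu(q)\Bigr|^2\ll R^CQX^{-1/6},
\]
with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Put $H_0=R^{14}QX^{-1/3}$ and $K_0=R^{14}QX^{-1/2}$. Use \eqref{fourier}, Poisson summation, and the reciprocity law $\bar a/q+\bar q/a\equiv1/(aq)\bmod1$. Up to a negligible error, the expression inside the absolute value is
\[
\ll\frac1Q\sum_{\substack{0<|k|\le K_0\\(k,q)=1}}\Bigl|\sum_{|h|\le H_0}c_{h,k}(q)\,e\Bigl(-\frac{\bar q(h^3+hk^2A_0)}{rk^2}\Bigr)\Bigr|,
\]
where $c_{h,k}(q)=e(h^3/(qrk^2))\,\hat w_1(-hX^{1/3}/(qr))$. We may assume $K_0\ge1$. We have $k^2\le R^CQ$, $c_{h,k}\ll1$ and $c_{h,k}'\ll R^Ck^{-2}$.

Cut the range of $q$ into intervals of length at most $k^2$. On each, write $c_{h,k}(q)$ as its initial value plus the integral of its derivative, and extend the sum over $\bar q$ to all classes modulo $rk^2$. By orthogonality, the square of the inner sum, summed over $q$, is $\ll R^CQn_k$. Here $n_k$ counts the pairs $|h|,|h'|\le H_0$ with $k^2\mid h^3-h'^3$. The divisor bound gives $\sum_kn_k\ll K_0H_0+RH_0^2$. By Cauchy--Schwarz in $k$, the total is $\ll R^CQ^{-1}K_0H_0^2\ll R^CQX^{-1/6}$.
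\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Phi$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Put $\varphi(v)=\Phi(2v)-\Phi(v)$ and $W_{T,x}(y)=\varphi(T\log(y/x))$. This is a $T$-window for $x$ in a compact interval $I\subset(0,\infty)$. Let $X_0$ be the power of $2$ with $X_0\le X<2X_0$, and let $R=X_0^\eta$. We choose $\eta$ small, and then $\kappa$ small in terms of $\eta$.

The function $1_{(C_1,C_2]}$ is the sum of a fixed smooth weight, the functions $W_{T,C_2}-W_{T,C_1}$ for powers of two $T\le X_0^{1/2}R$, and a bounded function supported within $O(X^{-1/2}R^{-1})$ of the endpoints. The last contributes $O(\cL X^\varepsilon/R+\cL N^{-1/3})$ to $S_E$. This has average $O(X^{-c})$, as there are $O(x^{1+\varepsilon})$ curves of conductor at most $x$ \cite{DK}. The windows with $T\le X_0^{1/1000}$ together give $\int_{C_1}^{C_2}\cM_P+O(1/\cL)$. For $P\le\kappa\cL$ this follows from Lemma \ref{mainterm}, since $S_E=S_E^\flat$, and under GRH it follows from the proof of Proposition \ref{quant}.

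For $X_0^{1/1000}<T\le X_0^{1/2}R$ we shall show that
\begin{equation}\label{meansq}
\int_I\sup_{X,P}\bigl|\E_X[S_E(W_{T,x},P)]\bigr|^2dx\ll
\begin{cases}X_0^{-\eta/2}&\text{unconditionally},\\ X_0^\varepsilon/T&\text{under GRH},\end{cases}
\end{equation}
where $X_0\le X<2X_0$ and $P$ runs over the relevant range. The proof works for any smooth compactly supported $\varphi$, so it also bounds $T^{-1}$ times the derivative in $x$.

Granting this, cut $I$ into intervals of length $1/T$, and call one bad if the supremum in \eqref{meansq} exceeds $(\log X_0)^{-4}$ somewhere on it. By the analogue of \eqref{sobolev} for an interval, there are $O(TX_0^{-\eta/3})$ bad intervals, and $O(X_0^{2\varepsilon})$ under GRH. Thus the sum of the $s$th powers of their lengths, over all $X_0$ and $T$, converges for $s>1-\eta/3$, and for every $s>0$ under GRH. Let $\mathcal N$ consist of the points lying in infinitely many bad intervals, for some $I$ in a sequence exhausting $(0,\infty)$. It has the stated dimension. For endpoints outside $\mathcal N$, the remaining windows contribute $O(1/\cL)$.

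We prove \eqref{meansq} first under GRH. There are $X^{o(1)}$ values of $P$, so it is enough to bound $\E_{2X_0}\int_I|S_E(W_{T,x},P)|^2dx$ for each one. Since $\widetilde W_{T,x}(z)=x^{1+z}\widetilde W_{T,1}(z)$, we can apply Plancherel's theorem to the integral in \eqref{mellin}. For $P\ge\cL$, Lemma \ref{grh} gives $O(\cL^Ce^{Cu}/T)$, and $e^{Cu}=X^{o(1)}$. For $P<\cL$ we use the line $\Re z=0$, the Lindel\"of bound, and $M_P(it)\ll\exp(C\sqrt P)$.

Now let $P\le\kappa\cL$, with no hypothesis. In \eqref{mellin} we have $m\le X^{3\kappa}$, and we may take $k\le Q:=T^2X_0^{4\kappa}$. For coefficients $c_k\ll X^\varepsilon$, Plancherel's theorem and the mean value theorem for Dirichlet polynomials give
\begin{equation}\label{planch}
\int_I\Bigl|\sum_{k\le Q}\frac{c_k}{\sqrt k}W_{T,x}^*\Bigl(\frac km\Bigr)\Bigr|^2dx\ll\frac{X^{3\varepsilon}}T+\frac1{T^2}\sum_{k\le Q}|c_k|^2.
\end{equation}
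In particular $\int_I|S_E|^2dx\ll X^{C\kappa}$ for every curve.

Replace the height condition by a weight $w_1w_2$ as in Lemma \ref{long}, at scale $X_0$, which differs from it on $O(X^{5/6}/R)$ curves. A set of $O(R)$ such weights serves for all $X$. By Cauchy--Schwarz over $E$, the replacement costs $O(X^{C\kappa}/R)$ in \eqref{meansq}. By \eqref{planch}, it now suffices to show for each weight and each $m$ that
\begin{equation}\label{ck}
\sum_{k\le Q}|c_k|^2\ll QX^\varepsilon R^{-2},\qquad c_k=X_0^{-5/6}\sum_Ew_1w_2\,\mu_E(m)\lambda_E(k).
\end{equation}
Write $k=k_0q$, where $q$ is the product of the primes $p\nmid6m$ that divide $k$ exactly once. Only $O(QX^\varepsilon R^{-2})$ values of $k$ have $k_0>R^4$ or $q=1$, and we bound these trivially. For the others, $\lambda_E(q)=\mu(q)\nu(q)$, and $\mu_E(m)\lambda_E(k_0)$ has period $O(mk_0)$ in $(A,B)$. Detect minimality by summing $\mu(j)$ over $j^4\mid A$, $j^6\mid B$. The terms with $j>R$ and the singular pairs change $c_k$ by $O(R^{-2})$. The terms with $(j,q)>1$ vanish, since then $\nu(q)=0$. What is left is a combination of $O(R^C)$ sums of the kind in Lemma \ref{long}. This proves \eqref{ck} when $\eta$ is small.
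\end{proof}

It remains to prove Proposition \ref{typical}. Formula \eqref{fourier} lets us average $\nu(mn)$, whereas a mean square involves $\mu_E(m)\mu_E(n)$. The next lemma compares the two. For a prime $p\ge5$, let $r_l$ be the number of roots of $F$ modulo $p^l$. Evaluating the sum over $k$, we find for $n\ge1$ that
\begin{equation}\label{nupower}
\begin{gathered}
\nu_1(p^n)=r_n-r_{n-1},\\
\nu(p^n)=r_n-r_{n-1}\ \ (n\text{ even}),\qquad |\nu(p^n)|\le p^{1/2}r_{n-1}\ \ (n\text{ odd}).
\end{gathered}
\end{equation}

\begin{lemma}\label{positive}
Let $C_0$ be a large absolute constant. Put $D_1=C_0$, and for $i\ge2$ put
\[
D_i=C_0i^2G_i,\qquad G_i=p^{\lfloor9i/10\rfloor}\sum_{0\le l\le4i/3}r_l.
\]
For every $(A,B)\in\Z^2$, the Hermitian form
\[
\mathcal K_p(\mathbf x)=\sum_{i,j\ge0}\nu(p^{i+j})x_i\bar x_j+\sum_{i\ge1}D_i|x_i|^2
\]
on finitely supported sequences is nonnegative. If $(A,B)$ is the minimal pair of $E$, then $|\sum_i\mu_E(p^i)x_i|^2\le c_p\mathcal K_p(\mathbf x)$, where $c_p=2$ if $p\mid4A^3+27B^2$ and $c_p=1+1/p$ otherwise.
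\end{lemma}

\begin{proof}
Put $G_1=1+r_2$, so that $\nu(p^2)\ge G_1-4$. We claim that for $j\ge2$ and $1\le i<j$,
\begin{equation}\label{entries}
\nu(p^j)^2\ll G_j,\qquad \nu(p^{i+j})^2\ll G_iG_j,\qquad \nu(p^{2j})\ge-CG_j.
\end{equation}
The first bound for $j=2$ follows from $r_2\le3p$. In the other cases the exponent $n\in\{j,i+j,2j\}$ is at least $3$, and we may assume $\nu(p^n)\ne0$.

For any $n\ge2$, only those $x$ with $p^{\lfloor n/2\rfloor}\mid F'(x)$ and $p^{n-1}\mid F(x)$ contribute to $\nu(p^n)$. So such an $x$ exists, and Taylor expansion gives $r_l\ge p^{\lfloor l/2\rfloor}$ for $l<n$. Consequently $G_l\ge p^l$ for $1\le l\le n$.

For an upper bound, let $t_0\le\infty$ be the largest $t$ with $p^{4t}\mid A$ and $p^{6t}\mid B$. Grouping points by the nearest root of $F$ shows that $\{x\in\Z_p:p^l\mid F(x)\}$ is a union of at most three discs. If it is nonempty, let $x_0+p^a\Z_p$ be the largest. Then $r_l\le3p^{\lceil l/2\rceil+s}$, where $s=\lfloor l/2\rfloor-a$. As $p\ge5$, the coefficients
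\[
F(x_0),\quad p^aF'(x_0),\quad 3p^{2a}x_0,\quad p^{3a}
\]
of $F(x_0+p^ay)$ are all divisible by $p^l$. Hence $s\le\lfloor l/2\rfloor-l/3$. If $s\ge0$ we obtain in turn $p^{2s}\mid x_0$, $p^{4s}\mid A$ and $p^{6s}\mid B$, so $s\le t_0$. By \eqref{nupower}, $|\nu(p^n)|\le3p^{n/2+t}$ with $t=\min(t_0,\lfloor n/6\rfloor)$. Also $\nu(p^{2j})\ge-3p^{j+t}$ with $t=\min(t_0,\lfloor(j-2)/3\rfloor)$.

In each of the three cases $j\ge3t+1$, and it suffices to show that $G_j\ge p^{j+2t}$. We know this for $t=0$. For $t\ge1$ take $l=4t+1\le\min(6t,4j/3)$. Every multiple of $p^{\lceil l/3\rceil}$ is a root modulo $p^l$, so $r_l\ge p^{2t+\lceil2t/3\rceil}$. This is enough if $b:=\lceil j/10\rceil\le\lceil2t/3\rceil$. Otherwise $b\ge2$ and $2t\le3(b-1)$, so $r_{j-1}\ge p^{5(b-1)}\ge p^{2t+b}$. This proves \eqref{entries}.

Subtracting $|\sum_i\nu(p^i)x_i|^2$ from $\sum\nu(p^{i+j})x_i\bar x_j$ removes every term involving $x_0$. By \eqref{entries}, what is left is at least
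\[
(G_1-C)|x_1|^2-CG_1^{1/2}|x_1|\Sigma-C\Sigma^2\ge-C'(|x_1|^2+\Sigma^2),
\]
where $\Sigma=\sum_{j\ge2}G_j^{1/2}|x_j|$. Since $\Sigma^2\ll\sum_{j\ge2}j^2G_j|x_j|^2$, for large $C_0$ we get
\[
\mathcal K_p(\mathbf x)\ge\Bigl|\sum_{i\ge0}\nu(p^i)x_i\Bigr|^2+\frac12\sum_{i\ge2}D_i|x_i|^2.
\]
By Cauchy--Schwarz, the last assertion holds with the constant $1+2\sum_{i\ge2}|\mu_E(p^i)-\nu(p^i)|^2/D_i$. This is at most $2$ by \eqref{entries}. If $p\nmid4A^3+27B^2$, then $\nu(p^i)=0$ for $i\ge2$, and it is at most $1+1/p$.
\end{proof}

Next we estimate the Fourier transforms of the phase $h^3/mn$ at the finite places and at infinity.

\begin{lemma}\label{cone}
\emph{(a)} Let $s,\beta,b,f$ be positive integers with $bf$ odd, $f$ squarefree and $(\beta bf,s)=1$. Let $\chi$ be a real character modulo $8s$, and let $s_1$ be the product of the primes $p\ge5$ that divide $s$ exactly once. For $\mathbf l\in\Z^3$ put $\cD=bf^2l_1^3-216\beta l_2l_3$ and
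\[
\mathcal C(\mathbf l)=\sum_{\substack{h\bmod8s\\(h,s)=1}}\ \sum_{m,n\bmod8sf}\chi(mn)\leg{mn}fe\Bigl(-\frac{\beta h^3\overline{bmn}}s+\frac{l_1h}{8s}+\frac{l_2m+l_3n}{8sf}\Bigr).
\]
Then $\mathcal C(\mathbf l)\ll\tau(s)^2ss_1f\gcd(s/s_1,\cD)$. If $l_1l_2l_3=0$, it vanishes unless $s/s_1$ divides a fixed power of $6$. If $l_2l_3=0$, it vanishes unless $f=1$.

\emph{(b)} Let $\Omega\ge1$. Let $\omega$ be smooth and supported in $[-2,2]\times[1,2]^2$, and in $|v_1|\ge1/2$ unless $\Omega=1$. Suppose that its derivatives up to a large absolute order $J$ are $O(1)$. Then
\begin{align*}
I(\xi)&:=\int\omega(v)\,e\Bigl(\frac{\Omega v_1^3}{v_2v_3}-\xi\cdot v\Bigr)dv\\
&\ll\frac1\Omega\Bigl(1+\frac{|\xi|}\Omega\Bigr)^{-3}\Bigl(1+\frac{|\xi_1^3-27\Omega\xi_2\xi_3|}{\Omega^2}\Bigr)^{-3}.
\end{align*}
If $\xi_1\xi_2\xi_3=0$, then $I(\xi)\ll(\Omega+|\xi|)^{-20}$.
\end{lemma}

\begin{proof}
(a) Factor the sum by the Chinese remainder theorem. The modulus $f$ gives two Gauss sums. Their product is at most $f$ in size, and is zero if $f>1$ and $l_2l_3=0$. If $s$ is odd, the factor at $2$ is $O(1)$. Now let $p\mid s$ and $p^i\,\|\,8s$. Substituting $(h,m,n)=z(x,y,1)$ and using that $\chi$ is real, we see that the factor at $p$ is
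\[
\sum_{x,y,z\in(\Z/p^i)^\times}\chi_p(y)e\Bigl(\frac{z\Psi(x,y)}{p^i}\Bigr),\qquad \Psi=-\frac{\alpha x^3}y+l_1x+\frac{l_2y+l_3}f,\quad \alpha=\frac{8\beta}b.
\]
The critical point equations are $l_1=3\alpha x^2/y$ and $l_2/f=-\alpha x^3/y^2$. For $l_1l_2\neq0$ their only solution is $x_0=-fl_1^2/(9\alpha l_2)$, $y_0=3\alpha x_0^2/l_1$. The critical value is $\Psi_0=-\cD/(216\beta fl_2)$, and the Hessian determinant is $3\alpha^2x^4/y^4$.

If $p\ge5$ and $i=1$, summing over $z$ first gives the bound $4p^2$. If $p\ge5$ and $i\ge2$, the sum over $x,y$ vanishes when $p\mid l_1l_2$. Otherwise, by stationary phase \cite[\S12.3]{IK}, it equals $\pm p^ie(z\Psi_0/p^i)$. The sign does not depend on $z$, because the Gauss sum of a nondegenerate binary form is invariant under scaling. The sum over $z$ is then a Ramanujan sum. So the factor is at most $p^i\gcd(p^i,\cD)$, and it vanishes unless $p\mid\cD$, which forces $p\nmid l_3$.

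If $p\le3$, we may assume that $i$ is large. Only points with $\nabla\Psi\equiv0\bmod p^{\lfloor i/2\rfloor}$ and $p^{i-1}\mid\Psi$ contribute. If there are any, then $l_1,l_2,l_3$ have bounded valuation, and these points are congruent to $(x_0,y_0)$ modulo $p^{i/2-O(1)}$. So there are $O(p^i)$ of them, and $p^{i-O(1)}\mid\cD$. The factor is therefore $O(p^i\gcd(p^i,\cD))$.

(b) If $\Omega=1$, or if some $|\xi_i|$ is not comparable to $\Omega$, integration by parts gives $I\ll(\Omega+|\xi|)^{-20}$, which implies both claims. Otherwise substitute $v=z(x,y,1)$. The phase becomes $z(\Omega x^3/y-\xi_1x-\xi_2y-\xi_3)$. As above, it has one critical point in $(x,y)$, which is nondegenerate. The critical value is $z\theta$, where $\theta=\xi_1^3/(27\Omega\xi_2)-\xi_3$. By stationary phase with parameters \cite[\S7.7]{Hor}, the integral over $x,y$ is $\Omega^{-1}e(z\theta)$ times a function of $z$ supported in $[1,2]$ with three bounded derivatives. Integration over $z$ gives $I\ll\Omega^{-1}(1+|\theta|)^{-3}$.
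\end{proof}

We also need van der Corput's bound for divisor sums, in a uniform form. If $a\ne0$ and $b$ are integers, $L\ge X^{1/10}$, and $|a|,|b|,L\le X^{O(1)}$, then
\begin{equation}\label{divisor}
\sum_{|l|\le L,\ al^3\ne b}\tau(|al^3-b|)\ll\tau(|a|)L\cL^C.
\end{equation}
To see this, remove the factor $(a,b)$ at the cost of $\tau(|a|)$. The resulting polynomial has $O(p^{i-\lceil i/3\rceil})$ roots modulo $p^i$. Now use Landreau's inequality $\tau(n)\ll_k\sum_{d\mid n,\,d\le n^{1/k}}\tau(d)^k$ \cite{Lan}, with $k$ so large that every $d$ is at most $L$.

\begin{lemma}\label{bilinear}
Let $V$ be smooth and supported in $[1,2]$, with derivatives up to order $J$ bounded by $1$. Let $M\le X^{1/2}$, let $g\le2M$ be prime to $6$, and put $M_0=M/g$. Let $d$ divide a power of $g$, and let $d_0$ be the product of the primes with $v_p(d)$ odd. If $d\le g^{4/3}$ and $dd_0\le g^{3/2}$, then
\[
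\sum_{(mn,6g)=1}V\Bigl(\frac m{M_0}\Bigr)\overline V\Bigl(\frac n{M_0}\Bigr)\mathbb A[\nu_1(d)\nu(mn)]\ll\tau(g)^C\cL^CM_0.
\]
\end{lemma}

\begin{proof}
Put $Q=dM_0^2\le X$, $H_0=QX^{-1/3}$ and $K_0=QX^{-1/2}$, so that $H_0^3=QK_0^2$. With $q=dmn$, the Chinese remainder theorem, \eqref{fourier} and Poisson summation give
\[
\mathbb A[\nu_1(d)\nu(mn)]=\frac{\overline{\varepsilon_{mn}}}q\sum_{\substack{h,k\in\Z\\(k,q)=1}}\leg{kd}{mn}e\Bigl(\frac{h^3\bar k^2}q\Bigr)\hat w\Bigl(\frac{hX^{1/3}}q\Bigr)\hat w\Bigl(\frac{kX^{1/2}}q\Bigr).
\]
The term $k=0$ occurs only for $q=1$ and contributes $O(1)$. Fix $k$ with $0<|k|\le4K_0$ and $(k,d)=1$. By reciprocity the exponential equals $e(-h^3\bar q/k^2)\,e(h^3/(qk^2))$. We decompose the sum over $h,m,n$ in three ways.

First, fix $j=(k^2,h^3)$. Put $s=k^2/j$, $h_0=\prod_pp^{\lceil v_p(j)/3\rceil}$ and $\beta=h_0^3/j$. Then $h=h_0h'$, where $h'$ runs over the integers prime to $s$. Also $h^3/k^2=\beta h'^3/s$ and $(\beta,s)=1$.

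Second, write $\overline{\varepsilon_{mn}}$ as a combination of the two characters modulo $4$. By quadratic reciprocity the symbol becomes $\chi(mn)\leg{mn}f$. Here $\chi$ is real modulo $8s$, $f=f_0d_0$, and $f_0$ is the product of the odd primes $p\nmid s$ with $v_p(k)$ odd. Use M\"obius inversion to remove the coprimality conditions at the primes $p\mid3gk$ with $p\nmid2sf$. This replaces $m,n$ by $b_1m,b_2n$. Put $M_i=M_0/b_i$ and $b=db_1b_2$, so that $bM_1M_2=Q$.

Third, use a smooth partition of unity to localize $|h'|$ near
\[
H_1=(\Omega Qk^2)^{1/3}/h_0,\qquad\Omega=1,8,8^2,\dots,
\]
where the piece with $\Omega=1$ also includes all smaller $|h'|$. Since $|h|\le4H_0$, we have $\Omega k^2\ll K_0^2$.

For each $k$ there are $O(\tau(g|k|)^C\cL)$ pieces. By Poisson summation in $h',m,n$, each piece is
\begin{equation}\label{piece}
\ll\frac{H_1M_1M_2}{Qs^3f^2}\sum_{\mathbf l\in\Z^3}|\mathcal C(\mathbf l)I(\xi)|,\qquad \xi=\Bigl(\frac{l_1H_1}{8s},\frac{l_2M_1}{8sf},\frac{l_3M_2}{8sf}\Bigr),
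\end{equation}
with $\mathcal C$ and $I$ as in Lemma \ref{cone}. The same cubic form appears in both parts of that lemma. Indeed, since $\Omega=\beta H_1^3/(sQ)$,
\[
\frac{\xi_1^3-27\Omega\xi_2\xi_3}{\Omega^2}=\frac{\cD}{512\,\cD_0},\qquad \cD_0=\frac{\Omega\beta s^2f^2}{M_1M_2}.
\]
Put $\beta'=(\beta,f^2)$, which divides $\cD$ and is prime to $s$. If $p\mid s_1$, then $v_p(j)=2v_p(k)-1$ is a multiple of $3$, so $v_p(k)\equiv2\bmod3$. Using this and $v_p(\beta)\le2$, one checks prime by prime that
\begin{equation}\label{sizes}
s_1f_0\mid h_0,\qquad s_1^2f_0\mid k,\qquad s_1f_0\beta/\beta'\ll j^{1/2}.
\end{equation}

\emph{Terms with $l_1l_2l_3\ne0$.} Given $l_1$ and $\cD$, there are at most $2\tau(|bf^2l_1^3-\cD|)$ choices of $(l_2,l_3)$. With $L_1=\Omega s/H_1$ we have
\begin{gather*}
\sum_{l_1\ne0}(1+|l_1|/L_1)^{-3}\ll L_1,\\
\sum_{\cD\ne0,\ \beta'\mid\cD}\gcd(s,\cD)(1+|\cD|/\cD_0)^{-3}\ll\tau(s)\cD_0/\beta'.
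\end{gather*}
So by Lemma \ref{cone} and \eqref{sizes}, these terms contribute to \eqref{piece}
\begin{equation}\label{generic}
\ll\tau(s)^3\frac{M_1M_2s_1}{Qsf}\Bigl(\tau_0\frac s{s_1}+\tau_1\frac{\cD_0}{\beta'}\Bigr)\ll\tau(s)^3\Bigl(\frac{\tau_0}d+\tau_1\frac{d_0K_0^2}{Qj^{1/2}}\Bigr).
\end{equation}
Here $\tau_0$ and $\tau_1$ are the weighted averages of the divisor function over the terms with $\cD=0$ and $\cD\ne0$ respectively.

By submultiplicativity, $\tau_0\ll\tau(g|k|)^C\cL^C$. Since $K_0/d\le M_0$, the first term of \eqref{generic} has an acceptable total. For the second, $d^2d_0\le g^{17/6}$ gives
\[
d_0K_0^3/Q=d_0d^2M_0^4X^{-3/2}\le M_0(M_0X^{-1/2})^{1/6}.
\]
The pieces with $j>X^{1/100}$, or $|k|<K_0X^{-1/100}$, or $M_0<X^{49/100}$ thus save a power of $X$, and for them $\tau_1\ll X^\varepsilon$ suffices. For the other pieces $L_1\ge|k|^{4/3}/(jQ^{1/3})\ge X^{1/10}$, and \eqref{divisor} gives $\tau_1\ll\tau(g|k|)^C\cL^C$. Summing over $k$ gives the required bound.

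\emph{Terms with $l_1l_2l_3=0$.} These vanish unless $s/s_1$ divides a fixed power of $6$. In that case $\mathcal C\ll X^\varepsilon s^2f$, and they contribute to \eqref{piece}
\[
\ll\frac{X^\varepsilon}{\Omega^{10}}\frac{H_1+s}{Qsf}(sf+1_{f=1}M_0)^2\ll\frac{X^\varepsilon}{\Omega^{10}}\Bigl(\frac{(H_1+s)sf}Q+1_{f=1}\frac{H_1/s+1}d\Bigr).
\]
By \eqref{sizes} the first term in parentheses is $O(d_0H_0/Q)$. Its sum over $k$ is
\[
\ll d_0dM_0^2X^{-5/6}\le M_0g^{1/2}MX^{-5/6}\ll M_0X^{-1/12}.
\]
In the second term, no prime $p\ge5$ has $v_p(k)\in\{1,3\}$. Write $|k|=k_2^2k_4$, where $k_2$ is the product of the primes $p\ge5$ with $v_p(k)=2$. There are $O(x^{1/4})$ possible $k_4\le x$. Also $h_0s\ge(|k|k_2)^{2/3}$, so $H_1/s\le(\Omega Q)^{1/3}k_2^{-2/3}$. After absorbing the power of $\Omega$, the sum over $k$ is
\[
\ll(Q^{1/3}K_0^{1/4}+K_0^{1/2})/d\ll M_0X^{-1/24}.
\]
Both savings absorb $X^\varepsilon$ and the number of pieces.
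\end{proof}

\begin{proof}[Proof of Proposition \ref{typical}]
Put $\tau_E=\tau(|4A^3+27B^2|)$, so that $\E_X[\tau_E]\ll\cL^C$ by \eqref{divisor}. We first show that, for $V$ and $M$ as in Lemma \ref{bilinear},
\begin{equation}\label{mobius}
\E_X\Bigl[\tau_E^{-1}\Bigl|\sum_{(m,6)=1}\mu_E(m)V(m/M)\Bigr|^2\Bigr]\ll\cL^CM.
\end{equation}
Evaluate the tensor product of the forms $\mathcal K_p$, for $5\le p\le2M$, at the sequence $V(m/M)$. The result is
\[
\mathcal K=\sum_{(g,6)=1}\ \prod_{p^i\|g}D_i\sum_{(mn,6g)=1}\nu(mn)V(gm/M)\overline V(gn/M).
\]
Inequalities between nonnegative Hermitian forms are preserved by tensor products. So Lemma \ref{positive} shows that $\mathcal K\ge0$ on $\Z^2$, and that the left side of \eqref{mobius} is $O(\cL\,\mathbb A[\mathcal K])$.

Since $r_l=\sum_{n\le l}\nu_1(p^n)$, the product $\prod_{p^i\|g}D_i$ is a linear combination of the $\nu_1(d)$. Its coefficients are nonnegative and independent of $(A,B)$, and their sum is at most $\tau(g)^C\prod_{p^i\|g}p^{\lfloor9i/10\rfloor}$. In it $v_p(d)\le4i/3$, and $v_p(d)=0$ if $i=1$. These conditions imply $d\le g^{4/3}$ and $dd_0\le g^{3/2}$. Lemma \ref{bilinear} therefore gives
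\[
\mathbb A[\mathcal K]\ll\cL^CM\prod_{p\le2M}\Bigl(1+\sum_{i\ge1}(i+1)^Cp^{-\lceil i/10\rceil}\Bigr),
\]
which proves \eqref{mobius}.

Let $L^{(0)}(z)$ consist of the terms of $L_E(z)$ with $n\le Y$ and $(n,6)=1$. For each power of two $y\le X^3$, let $M^{(y)}(z)$ consist of the terms of $1/L_E(z)$ with $(n,6)=1$, cut off smoothly between $y$ and $2y$. Let $Z\ge1$ be least such that, for all $t$ and $y$,
\[
|L^{(0)}(it)|\le Z(1+|t|)^{J+1},\qquad |M^{(y)}(it)|\le Z(1+|t|)^{J+1}(1+yX^{-1/2}).
\]
A partition of unity and \eqref{mobius}, with $\max(X,4y^2)$ in place of $X$, give
\[
\E_X[\tau_E^{-1}|M^{(y)}(it)|^2]\ll\cL^C(1+|t|)^{2J}(1+y^2/X),
\]
and the same holds for the derivative. Lemma \ref{averages} bounds the mean squares of $L^{(0)}$ and its derivative by $O(\cL^C)$. So \eqref{sobolev} gives $\E_X[Z^2/\tau_E]\ll\cL^C$, and Cauchy--Schwarz gives $\E_X[Z]\ll\cL^C$.

We pass from $1/L_E$ to $L_E$ by Heath-Brown's identity \cite{HB}. Write $L_E=L_6L_*$, where $L_6$ is the product of the Euler factors at $2$ and $3$. With $k=3000$, the series $L_E(1-L^{(0)}/L_*)^k$ is supported on $n>X^3$. Hence, for $n\le y$, the coefficients of $L_E$ agree with those of
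\[
L_6\sum_{j=1}^k(-1)^{j-1}\binom kj(L^{(0)})^j(M^{(y)})^{j-1}.
\]
This series converges absolutely at $z=it$, and is $\ll(Z(1+|t|)(1+yX^{-1/2}))^C$ there.

The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} bounds $|L_E(it)|$ by two sums $|\sum_n\lambda_E(n)n^{-1/2\mp it}v_\pm(n)|$, where
\[
x^jv_\pm^{(j)}(x)\ll_{j,a}\Bigl(1+\frac x{X^{1/2}(1+|t|)}\Bigr)^{-a}
\]
for all $j,a\ge0$. For $|t|\le X$ the terms with $n>X^2$ are negligible. Split the rest into smooth dyadic pieces, and apply Mellin inversion to each using the series above. This gives $L_E(it)\ll\cL(Z(1+|t|))^C$. For $|t|>X$ the same follows from the convexity bound. The Phragm\'en--Lindel\"of principle extends the estimate to $\Re z\ge0$, and we take $Z_E'=\cL Z$.
\end{proof}

\end{document}
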